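# Expectation as a morphism, and the selection problem, for sample-smooth spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Forré constructed a commutative probability monad on the category **SSS** of sample-smooth spaces. In that category expectation is not a morphism, and the hypothesis needed for pathwise gradients is not preserved by composition. We extend the category and the monad so that integration and differentiation are morphisms and pathwise derivatives of all orders are valid without side conditions. In the extension, the tangent spaces of the space of measures are the all-moments Wasserstein tangent spaces. By contrast, in **SSS** every morphism $P\mathbb R^d\to\mathbb R$ is constant.

We also settle Forré's selection problem. The answer is positive for a class of objects that contains all manifolds and is closed under the monad. It is negative for a subset of $\mathbb R^3$, and independent of ZFC for σ-compact subsets of $\mathbb R^4$.

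## 1. Previous work and results

Forré [F] combines quasi-Borel-style probability [HKSY] with diffeological smoothness in a quasitopos **SSS**. His main theorem [F, §6] says that **SSS** carries a strong commutative affine probability monad $P$, whose Kleisli category is a Markov category. Kleisli morphisms out of $\mathbb R^n$ are exactly the laws of smooth samplers. He records three limitations.

1. The map $\mu\mapsto\int\cos\,d\mu$ is not a morphism.
2. His pathwise gradient theorem gives one derivative, for bounded integrands with bounded gradient. It requires a domination hypothesis (D) that composition does not preserve [F, §7].
3. He leaves open whether $PX$ is *presented*, that is, determined by its smooth families and its random variables. This is his selection problem. He also asks whether any non-presented object exists, and what the tangent spaces of $P\mathbb R^d$ are [F, §8.4, Questions 1, 6 and 5].

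Other work controls integrability through the programming language. Khajwal, Ong and Wagner [KOW] use type systems to ensure that reparametrisation gradients are unbiased. Karwowski, Nielsen and Staton [KNS] interpret a first-order language in diffeological quasi-Borel spaces, with tail restrictions on its primitives. The idea of pairing polynomial bounds with finite moments comes from this literature, and the function class is Schwartz's $\mathcal O_M$. Here the bounds are built into the site, so they hold at every type. To my knowledge the three theorems below are new.

The first contains Forré's main theorem and removes limitations 1 and 2.

**Theorem 1.** There is a quasitopos **TSS** with a strong commutative affine probability monad $P$, whose Kleisli category is a Markov category, with the following properties.

**(a)** **SSS** is a full subcategory closed under limits, exponentials and $P$. On it, $P$ is Forré's monad.

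**(b)** There is a real line $\mathbb R_\tau$ such that the morphisms $\mathbb R_\tau^n\to\mathbb R_\tau$ are the smooth functions whose derivatives of all orders are polynomially bounded. The points of $P\mathbb R_\tau^d$ are the probability measures with finite moments of all orders. Manifolds have a full, faithful, finite-product-preserving embedding $M\mapsto M_b$ with $\mathrm{Hom}(M_b,\mathbb R_\tau)=C^\infty(M)$.

**(c)** For every object $X$, integration
$$\mathbb R_\tau^X\times PX\to\mathbb R_\tau,\qquad (h,\mu)\mapsto\int h\,d\mu,$$
is everywhere defined and is a morphism. Pointwise expectation makes $\mathbb R_\tau^X$ a $P$-algebra. For $X=\mathbb R_\tau^n$, the partial derivatives are endomorphisms of this algebra.

**(d)** For every $X$, every Kleisli morphism $K:\mathbb R_\tau^n\to PX$ has a sampler, $K(\theta)=Y(\theta,\cdot)_*\rho$. For every such sampler, every morphism $h:\mathbb R_\tau^n\times X\to\mathbb R_\tau$ and every multi-index $\alpha$,
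$$\partial_\theta^\alpha\int h(\theta,x)\,K(\theta)(dx)=\int\partial_\theta^\alpha\big[h(\theta,Y(\theta,s))\big]\,\rho(ds).$$
Locally uniformly in $\theta$, the integrand on the right is dominated by a function with all moments finite.

**(e)** The tangent space of $P\mathbb R_\tau^d$ at any $\mu$ is
$$\Big(\bigcap_{p<\infty}L^p(\mu;\mathbb R^d)\Big)\Big/\{v:\operatorname{div}(v\mu)=0\}.$$

The space in (e) is a dense subspace of the Wasserstein tangent space, which is the same quotient of $L^2(\mu;\mathbb R^d)$ [AGS, §8.4].

The second theorem shows that nothing like (c)–(e) holds with Forré's real line. It strengthens his cosine example from one functional to all functionals, and answers his Question 5.

**Theorem 2.** In **SSS**:

**(a)** Every morphism $P\mathbb R^d\to\mathbb R$ is constant. Hence every tangent space of $P\mathbb R^d$ is a point, and no manifold of positive dimension is a $P$-algebra.

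**(b)** Every jointly continuous, strictly positive family of probability densities $p(t,x)$ on $\mathbb R^n\times\mathbb R^d$ is a Kleisli morphism $\mathbb R^n\to P\mathbb R^d$.

For example, $t\mapsto\mathcal N(W(t),1)$ is a morphism of **SSS** even when $W$ is continuous and nowhere differentiable. For comparison with (b), earlier representation theorems on manifolds obtain continuous random maps from Hölder densities [JKR], and smooth random maps from smooth densities [Q].

The third theorem answers Questions 1 and 6. The presented reflection $\widehat X$ is recalled in §6. Write $\widehat PX=\widehat{PX}$.

**Theorem 3.** In **SSS**:

**(a)** There is a class of presented objects that contains all nonempty manifolds and nonempty $G_\delta$ subsets of $\mathbb R^d$, and is closed under $P$, countable products and $X\mapsto X^{\mathbb R^k}$.

**(b)** There is a subspace $X\subset\mathbb R^3$ for which $PX$ is not presented. Moreover, the mixture map $\widehat P\widehat PX\to\widehat PX$ does not preserve smooth curves.

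**(c)** If ZFC is consistent, the statement "$PX$ is presented for every σ-compact $X\subset\mathbb R^4$" is independent of ZFC.

By (a), Forré's monad restricts to a category of presented objects containing the manifolds. By (b), the construction from curves and random variables discussed in his introduction has no multiplication in general.

## 2. The category

Between standard Borel spaces, *measurable* means universally measurable. Such maps are closed under composition and countable tupling. We use three standard facts.

- A map into a Polish space that is continuous in $t\in\mathbb R^n$ and measurable in $s$ is jointly measurable.
- Fubini's theorem holds for measurable functions, and their partial integrals are measurable. This follows by applying Fubini to each completed product measure.
- *Randomisation* [Ka, Lemma 3.22]. Let $\Omega=[0,1]^{\mathbb N}$ with uniform measure $U$. For nonempty standard Borel $S$, there is a Borel map $r:\mathrm{Prob}(S)\times\Omega\to S$ with $r(\nu,\cdot)_*U=\nu$.

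A *seed space* is a nonempty standard Borel space $S$ with a measurable weight $w:S\to[1,\infty)$. A *test object* is a product $D=\mathbb R^n\times S$. For $u=(t,s)\in D$, put $\langle u\rangle=|t|+w(s)$.

A function $g:D\to\mathbb R^k$ is *mixed-smooth* if it is smooth in $t$ and measurable in $s$. It is *tempered* if, in addition, for each $\alpha$ there are $C,N$ with
$$|\partial_t^\alpha g(u)|\le C\langle u\rangle^N\qquad(u\in D).$$

A *mixed map* $D\to D'$ has the form $(t,s)\mapsto(g(t,s),\sigma(s))$, with $g$ mixed-smooth and $\sigma$ measurable. It is a *tempered map* if $g$ is tempered and $w'\circ\sigma\le Cw^N$ for some $C,N$.

A tempered map $h$ satisfies $\langle h(u)\rangle\le C\langle u\rangle^N$ for some $C,N$. The chain rule therefore shows that tempered maps compose. They form an essentially small category whose terminal object is a point. Products are the set-theoretic ones, with weight $w(s)+w'(s')$ on $S\times S'$.

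**Definition.** An object of **TSS** is a set $X$ with, for each $D$, a set $X(D)$ of maps $D\to X$, called *plots*. Plots must include the constants and be closed under precomposition with tempered maps. Morphisms are the maps that preserve plots.

This is the category of concrete sheaves on a concrete site with the trivial topology. It is therefore a complete and cocomplete quasitopos [BH]. Limits carry the initial plot structure. Each $D$ is an object, with the tempered maps as its plots, and $X(D)=\mathrm{Hom}(D,X)$. The plots of $Y^X$ on $D$ are the morphisms $D\times X\to Y$.

Let $\mathbb R_\tau$ be the test object $\mathbb R\times\{*\}$. Its plots are the tempered functions.

Forré's **SSS** has the same definition, with test objects $\mathbb R^n\times\Omega$ and all mixed maps. Every seed space is a Borel retract of $\Omega$. Thus **SSS** is the full subcategory of **TSS** consisting of the objects whose plots are closed under all mixed maps.

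Undecorated $\mathbb R^d$ denotes Forré's object, whose plots are all mixed-smooth functions. A subset of $\mathbb R^d$ carries those plots that take values in it.

## 3. Proof of Theorem 1(a)–(d)

### The monad

The construction follows the push-forward construction of [F], with a restriction on the noise.

Let $\mathcal B_X$ be the σ-algebra of sets whose preimage under every plot is universally measurable. Morphisms are measurable for these σ-algebras.

A *noise* is a seed space $S$ with a probability measure $\rho$ such that $\int w^k\,d\rho<\infty$ for all $k$. Finite products of noises are noises. A *sampler* is a plot $Y\in X(D\times S)$, where $(S,\rho)$ is a noise. Its law is
$$L_\rho Y(u)=Y(u,\cdot)_*\rho,$$
a probability measure on $\mathcal B_X$.

Let $PX$ be the set of laws $Z_*\rho$, with $(S,\rho)$ a noise and $Z\in X(S)$. Its plots are all maps $L_\rho Y$. They include the constants, and
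$$(L_\rho Y)\circ h=L_\rho\big(Y\circ(h\times\mathrm{id})\big).\tag{1}$$
So $PX$ is an object. The identity $f_*L_\rho Y=L_\rho(f\circ Y)$ makes $P$ a functor. The one-point noise shows that $x\mapsto\delta_x$ is a morphism.

For $A\in\mathcal B_X$, the function $\nu\mapsto\nu(A)$ is $\mathcal B_{PX}$-measurable by Fubini. Hence $m(\Gamma)(A)=\int\nu(A)\,\Gamma(d\nu)$ is defined for $\Gamma\in PPX$. Every plot of $PPX$ has the form $L_\rho L_{\rho'}Y$ with $Y\in X(D\times S\times S')$. Fubini gives
$$m\circ L_\rho L_{\rho'}Y=L_{\rho\otimes\rho'}Y.\tag{2}$$
Thus $m$ takes values in $PX$ and is a morphism.

For $\mu=Z_*\rho\in PX$ and $\mu'=Z'_*\rho'\in PX'$, define
$$\mu\otimes\mu'=(Z\times Z')_*(\rho\otimes\rho').\tag{3}$$
If $A\in\mathcal B_{X\times X'}$, each section $A_x$ lies in $\mathcal B_{X'}$. The measure (3) gives $A$ the value $\int\mu'(A_{Z(s)})\,\rho(ds)$, so it depends on $(Z',\rho')$ only through $\mu'$. By symmetry it is well defined. Also, $L_\rho Y\otimes L_{\rho'}Y'$ is the law of the sampler $(Y(u,s),Y'(u,s'))$. Hence $\otimes$ is a morphism.

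Naturality follows from these formulas. By (2) and (3), the axioms of a symmetric monoidal monad reduce to the unit, associativity and symmetry laws for products of noises. For example:

- both maps $PPPX\to PX$ send a triple law of $Y$ to $Y_*(\rho\otimes\rho'\otimes\rho'')$;
- compatibility of $m$ with $\otimes$ exchanges the middle factors of a fourfold product.

So $P$ is strong and commutative. It is affine because $P1=1$. The Kleisli category of such a monad on a cartesian category is a Markov category [Fr, §3].

### Part (a)

Closure under limits is immediate from the description of initial structures.

For exponentials, let $X,Y\in\mathbf{SSS}$ and let $F:D\times X\to Y$ be a **TSS**-morphism. Take a mixed map $h:D'\to D$ and a plot $q\in X(D')$. Then $F\circ(\mathrm{id}\times q)$ is a plot of $Y$ on $D\times D'$. Precomposing with the mixed map $(h,\mathrm{id})$ shows that $F\circ(h,q)$ is a plot. This is the condition defining the plots of the exponential in **SSS**. The converse implication is immediate, so the two exponentials agree.

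For $X\in\mathbf{SSS}$, our $\mathcal B_X$ is Forré's σ-algebra. Indeed, every test object is a Borel retract of $\Omega$, and measurable maps from $\Omega$ to a test object are mixed maps.

Forré's plots of $PX$ are those obtained from the noise $(\Omega,w=1,U)$. Every noise has $\rho=\psi_*U$ for some Borel $\psi$, and
$$L_\rho Y=L_U\big(Y\circ(\mathrm{id}\times\psi)\big).$$
Since $\mathrm{id}\times\psi$ is a mixed map, we obtain the same plots. By (1), they are closed under mixed maps. The unit, multiplication and product are given by the same formulas as in [F].

### Part (b)

The description of $\mathrm{Hom}(\mathbb R_\tau^n,\mathbb R_\tau)$ holds by definition. A tempered function of a noise has all moments. Conversely, if $\mu$ has all moments, then $(\mathbb R^d,1+|x|,\mu)$ is a noise and the identity has law $\mu$.

For a manifold $M$, let the plots of $M_b$ be the maps $p$ with relatively compact image such that $\varphi\circ p$ is tempered for every $\varphi\in C^\infty(M)$. Smooth maps $M\to N$ and $M\to\mathbb R$ then give morphisms $M_b\to N_b$ and $M_b\to\mathbb R_\tau$.

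Conversely, read $t\mapsto\varepsilon t/\sqrt{1+|t|^2}$ in a chart centred at any point. For small $\varepsilon$, this is a plot and a diffeomorphism onto a neighbourhood of that point. Hence all morphisms $M_b\to N_b$ and $M_b\to\mathbb R_\tau$ are smooth.

Finally, embed $M$ as a closed submanifold of $\mathbb R^k$. On a compact subset of $M$, each $\varphi$ agrees with a function in $C_c^\infty(\mathbb R^k)$. So a map with relatively compact image is a plot exactly when its coordinates are tempered. This gives $(M\times N)_b=M_b\times N_b$.

### Parts (c) and (d)

A plot of $\mathbb R_\tau^X\times PX$ consists of a morphism $H:D\times X\to\mathbb R_\tau$ and a law $L_\rho Y$. The function $G(u,s)=H(u,Y(u,s))$ is tempered on $D\times S$. Thus for each $\alpha$ there are $C,N$ with
$$|\partial_t^\alpha G(u,s)|\le C\langle u\rangle^Nw(s)^N.\tag{4}$$
Since $w^N$ is integrable, $I(u)=\int G(u,s)\,\rho(ds)$ is defined. It is measurable in the seed coordinate of $D$ by Fubini. By dominated convergence it is smooth in $t$, with
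$$\partial_t^\alpha I=\int\partial_t^\alpha G\,d\rho,\qquad|\partial_t^\alpha I(u)|\le C'\langle u\rangle^N.\tag{5}$$
So $I$ is tempered, and integration is a morphism.

Currying gives the morphism
$$P(\mathbb R_\tau^X)\to\mathbb R_\tau^X,\qquad\Gamma\mapsto\Big(x\mapsto\int h(x)\,\Gamma(dh)\Big).$$
It satisfies the algebra laws by (2) and Fubini.

For $X=\mathbb R_\tau^n$, the plots of $\mathbb R_\tau^X$ on $D$ are the tempered functions on $D\times\mathbb R_\tau^n$. Partial differentiation preserves these, so it is a morphism. It commutes with expectation by (5). This proves (c).

A morphism $K:\mathbb R_\tau^n\to PX$ is a plot, so $K=L_\rho Y$ for a sampler $Y$. Equations (4) and (5), with $H=h$, prove (d). ∎

**Examples and scope.** The family $\theta\mapsto\mathcal N(a(\theta),A(\theta)A(\theta)^\top)$ is a Kleisli morphism on $M_b$ for arbitrary smooth $a,A$. It is a Kleisli morphism on $\mathbb R_\tau^n$ for tempered $a,A$, such as neural networks with tanh or softplus activations. Composition, abstraction, expectation and differentiation can be nested freely, and (d) applies to the result.

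Not every smooth function is an endomorphism of $\mathbb R_\tau$. Some such restriction is forced by (c), because $e^{x^2}$ is not Gaussian-integrable. Forré's line, with all its smooth maps and all its measures, remains a different object of **TSS**.

## 4. Proof of Theorem 1(e)

We use the definition of tangent vectors in [F], with $\mathbb R_\tau$ as the line. Two curves $c:\mathbb R_\tau\to P\mathbb R_\tau^d$ with $c(0)=\mu$ are equivalent if $(F\circ c)'(0)$ agrees for every morphism $F:P\mathbb R_\tau^d\to\mathbb R_\tau$.

Fix such an $F$. Following Lions's idea of lifting functionals to random variables, put $f(Z)=F(\operatorname{law}Z)$. All random vectors below have all moments and live on standard Borel probability spaces.

**Step 1: directional derivatives.** With the weight $1+|Z|+|V_1|+|V_2|$, the map $Z+t_1V_1+t_2V_2$ is a sampler. Hence
$$d(Z,V)=\frac d{dt}\Big|_{t=0}f(Z+tV)$$
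exists and is linear in $V$. It depends only on the joint law of $(Z,V)$.

**Step 2: continuity.** Suppose $V_k\to V$ in every $L^p$, $p<\infty$, and $0\ne t_k\to0$. We claim that
$$d(Z,V_k)\to d(Z,V),\qquad\frac{f(Z+t_kV_k)-f(Z)}{t_k}\to d(Z,V).\tag{6}$$

It suffices to prove this along a subsequence of each subsequence. We may therefore assume $\|V_k-V\|_{L^k}\le4^{-k}$. Put $R_k=2^k(V_k-V)$. Then
$$w=1+|Z|+|V|+\sum_k|R_k|$$
has all moments. Set all $R_k$ to zero on the null set where the sum diverges.

Give $\mathbb N$ the weight $1$. Then $Z+aV+bR_k$ is a sampler with parameter $(a,b,k)\in\mathbb R^2\times\mathbb N$. So $G_k(a,b)=f(Z+aV+bR_k)$ is tempered. In particular, its derivatives of order at most two are bounded near $0$, uniformly in $k$. Therefore
$$d(Z,V_k)-d(Z,V)=2^{-k}\partial_bG_k(0)\to0,$$
and, uniformly in $k$,
$$f(Z+t_kV_k)=G_k(t_k,2^{-k}t_k)=f(Z)+t_k\,d(Z,V_k)+O(t_k^2).$$
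This proves (6).

**Step 3: reduction to a vector field.** Let $c=L_\rho Y$ be a curve through $\mu$. Put $Z=Y(0,\cdot)$ and $V=\partial_tY(0,\cdot)$. By Taylor's theorem, $(Y(t,\cdot)-Z)/t\to V$ in every $L^p$. So (6) gives $(F\circ c)'(0)=d(Z,V)$.

Write $v(Z)=\mathbb E[V\mid Z]$, so that $v\in\bigcap_pL^p(\mu;\mathbb R^d)$. Take conditionally independent copies of $V$ given $Z$, and let $\bar V_k$ be the average of the first $k$. Step 1 gives $d(Z,\bar V_k)=d(Z,V)$.

The averages converge to $v(Z)$ in $L^2$ and are bounded in every $L^p$. Hence they converge in every $L^p$. By (6),
$$(F\circ c)'(0)=d(Z,v(Z))=:\ell_F(v).$$
The functional $\ell_F$ is linear and depends only on $F$ and $\mu$.

**Step 4: divergence-free fields.** Suppose $\operatorname{div}(v\mu)=0$. The constant curve $\mu_t=\mu$ then solves the continuity equation with the square-integrable velocity $v$. The superposition principle [AGS, Theorem 8.2.1] gives a random continuous path $(\gamma_t)_{0\le t\le1}$ such that
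$$\operatorname{law}\gamma_t=\mu,\qquad\gamma_t=\gamma_0+\int_0^tv(\gamma_r)\,dr.$$
For every bounded continuous vector field $\phi$,
$$\|v(\gamma_r)-v(\gamma_0)\|_p\le2\|v-\phi\|_{L^p(\mu)}+\|\phi(\gamma_r)-\phi(\gamma_0)\|_p.$$
Such fields are dense in $L^p(\mu;\mathbb R^d)$, so the left side tends to zero as $r\to0$. Thus $(\gamma_t-\gamma_0)/t\to v(\gamma_0)$ in every $L^p$. Since $f(\gamma_t)=f(\gamma_0)$, equation (6) gives $\ell_F(v)=0$.

**Step 5: conclusion.** By Steps 3 and 4, two curves are equivalent whenever their fields differ by a divergence-free field. For the converse, take $F(\nu)=\int\varphi\,d\nu$ with $\varphi\in C_c^\infty(\mathbb R^d)$. This is a morphism by (c), and $\ell_F(v)=\int\nabla\varphi\cdot v\,d\mu$.

Finally, every $v$ is realised by the sampler $x+tv(x)$ on the noise $(\mathbb R^d,\,1+|x|+|v(x)|,\,\mu)$. ∎

## 5. Proof of Theorem 2

From now on we work in **SSS**, where weights play no role. A *family* in $X$ is a plot $\mathbb R^n\to X$ with trivial seed. The families in $PX$ are the maps $t\mapsto Y(t,\cdot)_*U$, where $Y$ is a plot of $X$.

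**(a)** Let $F:P\mathbb R^d\to\mathbb R$ be a morphism, and fix measures $\mu_0,\mu_1$. Take independent $A_0\sim\mu_0$, $A_1\sim\mu_1$ and $\xi$ uniform on $[0,1]$. Let $Z_r=A_1$ if $\xi<r$, and $Z_r=A_0$ otherwise. Put $\phi(r)=F(\operatorname{law}Z_r)$.

Suppose $\phi$ is not locally constant on $[0,1]$. Then there are $r_k\to r$ with $\phi(r_k)\ne\phi(r)$. Choose strictly decreasing $t_k\to0$ with
$$0<t_k\le|\phi(r_k)-\phi(r)|/k.$$
Choose smooth $b_k$ with disjoint supports in $(0,\infty)$ and $b_k(t_k)=1$. Define
$$Y(t)=Z_r+1_{\{\xi\ne r\}}\sum_kb_k(t)\,(Z_{r_k}-Z_r).$$
If $\xi\ne r$, then $Z_{r_k}=Z_r$ for all large $k$. So for each seed only finitely many terms contribute, and $Y$ is a plot.

Hence $t\mapsto F(\operatorname{law}Y(t))$ is smooth. But its difference quotient between $0$ and $t_k$ has absolute value at least $k$. This contradiction shows that $\phi$ is constant, so $F(\mu_0)=F(\mu_1)$.

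The claim about tangent spaces follows from their definition. If $a:PM\to M$ is an algebra, $\gamma$ is a curve in $M$ and $h\in C^\infty(M)$, then $h\circ a\circ P\gamma$ is constant. Its value at $\delta_t$ is $h(\gamma(t))$. This forces $\dim M=0$.

**(b)** We first find a smooth family of probability densities $q$ that has a sampler and satisfies $q/2<p$.

By partitions of unity, choose a smooth $g$ with $0.9p<g<p$, and a smooth $R(t)>0$ with
$$\int_{[-R(t)/2,\,R(t)/2]^d}p(t,x)\,dx>\tfrac23.$$
Let $b:\mathbb R\to[0,1]$ be smooth, positive exactly on $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Put
$$q(t,x)=\frac1{z(t)}\,g(t,x)\prod_ib\big(x_i/R(t)\big),$$
where $z(t)$ is the normalising constant. Then $z$ is smooth and $z>0.6$, so $q/2<p$.

On the open cube where $q>0$, the successive conditional distribution functions of $q$ are smooth, with positive derivative in their last variable. By the implicit function theorem, the Knothe–Rosenblatt quantile map is smooth in $t$ for each seed in $(0,1)^d$. It is a sampler for $q$.

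Now $2p-q$ is again a positive continuous family of probability densities. Iterating gives
$$p=\sum_{k=1}^N2^{-k}q_k+2^{-N}p_N,$$
where each $q_k$ has a sampler and each $p_N$ is a family of probability densities. To sample $p$, draw $k$ with probability $2^{-k}$ and run the sampler of $q_k$. The choice of $k$ does not depend on $t$, so this is a plot. ∎

## 6. The selection problem: positive results

Following [F], the object $\widehat X$ has the same underlying set as $X$. Its plots are the maps $p:\mathbb R^n\times\Omega\to X$ such that:

- **(S1)** $p(\cdot,\omega)$ is a family in $X$ for every $\omega$;
- **(S2)** $\omega\mapsto p(W(\omega),\Phi(\omega))$ is a plot of $X$ for all measurable $W,\Phi$.

It has the same families and random variables as $X$. The object $X$ is *presented* if $X=\widehat X$. Every subspace of $\mathbb R^d$ is presented.

To get smoothness in $t$ from a measurable selection, we select a measure on the space of whole smooth paths.

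### Proof of Theorem 3(a)

Call a nonempty object $X$ *analytic* if it has an injection $e$ into a Polish space $E$ such that:

- **(A1)** for every plot $p$, the map $e\circ p$ is continuous in $t$ and measurable in the seed;
- **(A2)** for each $n\ge0$ there is a plot $u_n:\mathbb R^n\times S_n\to X$, with $e\circ u_n$ Borel, whose sections $u_n(\cdot,s)$ include every $n$-parameter family in $X$.

*Analytic objects are presented.* Define a Borel map
$$\beta:S_n\to E^{\mathbb Q^n},\qquad\beta(s)=\big(e\,u_n(q,s)\big)_{q\in\mathbb Q^n}.$$
By the Jankov–von Neumann theorem [Ke, 18.1], $\beta$ has a universally measurable right inverse $\kappa_n$ on its analytic image. Extend $\kappa_n$ by a constant.

Let $p$ be a plot of $\widehat X$. The map $b(\omega)=(e\,p(q,\omega))_q$ is measurable by (S2) and (A1). It takes values in the image of $\beta$ by (S1) and (A2). Put $\Phi=\kappa_n\circ b$. Then
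$$p(t,\omega)=u_n(t,\Phi(\omega))\tag{7}$$
for rational $t$. By (A1) and injectivity of $e$, it holds for all $t$. So $p$ is a plot of $X$.

*Closure under $P$.* Use the map $e_*:PX\to\mathrm{Prob}(E)$, with the weak topology on the target. We have $u_0\kappa_0e=\mathrm{id}_X$. For $A\in\mathcal B_X$, the set $(u_0\kappa_0)^{-1}A$ is universally measurable, and
$$\mu(A)=(e_*\mu)\big((u_0\kappa_0)^{-1}A\big).$$
Thus $e_*$ is injective. Property (A1) follows from dominated convergence and Fubini.

For (A2), put
$$u_n'(t,\nu)=u_n(t,\cdot)_*\nu,\qquad\nu\in\mathrm{Prob}(S_n).$$
By randomisation this is a plot of $PX$, and $e_*\circ u_n'$ is Borel. By (7), every family in $PX$ equals $u_n'(\cdot,\Phi_*U)$ for some $\Phi$.

*Other closure properties.* For countable products, take the products of the maps $e$ and $u_n$. The plots of $X^{\mathbb R^k}$ on $\mathbb R^n\times S$ are the plots of $X$ on $\mathbb R^{n+k}\times S$. For this object use the injection $\gamma\mapsto(e\gamma(q))_{q\in\mathbb Q^k}$ and the curried plots $u_{n+k}$.

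*Examples.* Let $\mathcal C=C^\infty(\mathbb R^n,\mathbb R^d)$. It is Polish, and evaluations at rational points generate its Borel σ-algebra. For $X\subset\mathbb R^d$, put
$$\mathcal C_X=\{\gamma\in\mathcal C:\gamma(\mathbb R^n)\subset X\}.$$
If $X$ is $G_\delta$, so is $\mathcal C_X$, because mapping a given compact ball into a given open set is an open condition. Take $e$ to be the inclusion, $S_n=\mathcal C_X$, and $u_n$ the evaluation map. Manifolds are covered because they embed as closed subsets of Euclidean spaces. ∎

### Coanalytic subspaces

**Lemma 4.** For any subspace $X\subset\mathbb R^d$, an element of $PX$ is determined by its Borel law on $\mathbb R^d$.

*Proof.* Let $Z,Z'$ be $X$-valued random variables with the same Borel law. By Lusin's theorem, both lie almost surely in some σ-compact $K\subset X$. The inclusion of the standard Borel space $K$ is a plot. So $A\cap K$ is universally measurable for every $A\in\mathcal B_X$, and $Z,Z'$ give $A$ the same probability. ∎

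We use Kondô's theorem [Ke, 36.14]: every coanalytic relation between Polish spaces contains the graph of a function with the same domain, and this graph can be chosen coanalytic.

**Proposition 5.** Assume that every $\boldsymbol\Sigma^1_2$ set is universally measurable. Then $PX$ is presented for every coanalytic $X\subset\mathbb R^d$.

*Proof.* We may assume $X\ne\emptyset$. The set $\mathcal C_X$ is coanalytic. So is
$$\mathcal M=\{\nu\in\mathrm{Prob}(\mathcal C):\nu(\mathcal C_X)=1\},$$
because the measures giving positive mass to a fixed analytic set form an analytic set [Ke, 29.26].

Let $\beta(\nu)\in\mathrm{Prob}(\mathbb R^d)^{\mathbb Q^n}$ list the marginals of $\nu$ at rational points. Kondô's theorem gives a right inverse $\kappa:\beta(\mathcal M)\to\mathcal M$ with coanalytic graph. Its domain and its preimages of Borel sets are $\boldsymbol\Sigma^1_2$. Thus $\kappa$, extended by a constant, is measurable.

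Let $p$ be a plot of $\widehat{PX}$. The map $b(\omega)=(p(q,\omega))_q$ is measurable by (S2). It lies in $\beta(\mathcal M)$ by (S1), since a sampler induces a measure on paths.

Use randomisation to form the path $r(\kappa b(\omega),\omega')$. Whenever it lies outside $\mathcal C_X$, replace it by a fixed constant path in $X$. This replacement is measurable, and for each $\omega$ it affects only a null set of $\omega'$. We obtain a plot $Y(t,\omega,\omega')$ of $X$.

The Borel law of $Y(t,\omega,\cdot)$ is that of $p(t,\omega)$ for rational $t$, and hence for all $t$ by weak continuity. Lemma 4 gives $p=L_UY$. ∎

## 7. The selection problem: counterexamples

We construct one curve of measures that moves mass across a wall, and can do so through any one of a Cantor set of doors. A joint sampler will then reveal which door is open.

Let $A=\{0,1\}^{\{1,2,\dots\}}$ and $y_a=\sum_{k\ge1}a_k3^{-k^2}$. The map $a\mapsto y_a$ is a homeomorphism onto a Cantor set. Put
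$$W_a=\{(x,y)\in\mathbb R^2:x\ne0\}\cup\{(0,y_a)\}.$$

**Lemma 6.** There are probability measures $(\mu_t)_{t\in\mathbb R}$ on $\mathbb R^2$ such that:

1. $\mu_t\{x=0\}=0$ for all $t$, and $\mu_0,\mu_1$ are concentrated on $\{|x|\ge1\}$;
2. $\mu_1\{x>0\}-\mu_0\{x>0\}=1/7$;
3. for every $a\in A$, the curve $(\mu_t)$ has a Borel sampler all of whose paths are smooth and lie in $W_a$.

*Proof.* Choose a smooth $\chi$ that vanishes outside $(-1,1)$ and has $\chi(0)=1$. Put
$$g_a(x)=\sum_{k\ge1}a_k3^{-k^2}\chi(4^kx),\qquad G_a(x)=(x,g_a(x)).$$
Every differentiated series converges uniformly. So $G_a$ is a smooth curve in $W_a$, and $g_a(x)=0$ for $|x|\ge1/4$.

For $k\ge0$, let $I_k=\{4^{-k-1}\le|x|<4^{-k}\}$. On $I_k$, the curve $G_a$ depends only on $a_1,\dots,a_k$. Define
$$\eta=\sum_{k\ge0}\ \sum_{b\in\{0,1\}^k}(G_{b00\cdots})_*\big(\mathrm{Leb}|_{I_k}\big).$$
Its mass is $\sum_k2^k\cdot\frac32\,4^{-k}=3$, with half on each side of the wall $x=0$. For every $a$,
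$$\pi_a=\eta-(G_a)_*\big(\mathrm{Leb}|_{[-1,1]}\big)$$
is a probability measure on $\{x\ne0\}$.

For $r\in[0,1]$, put
$$\nu_r=\tfrac17\Big(\eta+\mathrm{Leb}|_{[r-3,-1]\cup[1,r+3]}\otimes\delta_0\Big).$$
Then $\nu_r\{x>0\}=\frac12+\frac r7$. For every $a$ we also have
$$\nu_r=\tfrac17\pi_a+\tfrac17(G_a)_*\big(\mathrm{Leb}|_{[r-3,r+3]}\big).\tag{8}$$

Choose a smooth $\phi:\mathbb R\to[0,1]$ equal to $0$ for $t\le2/5$ and to $1$ for $t\ge3/5$. Choose a smooth $\psi\ge0$ that vanishes on $[1/5,4/5]$ and has $\psi(0)=\psi(1)=1$. With $\operatorname{sgn}0=0$, put
$$T_t(x,y)=(x+\psi(t)\operatorname{sgn}x,\ y),\qquad\mu_t=(T_t)_*\nu_{\phi(t)}.$$
Properties 1 and 2 follow.

For property 3, define a random path $z$ as follows. With probability $1/7$, it is constant at a point of $\{x\neq0\}$ drawn from $\pi_a$. Otherwise, $z(t)=G_a(\xi+\phi(t))$ with $\xi$ uniform on $[-3,3]$.

By (8), $T_t(z(t))$ has law $\mu_t$, and it lies in $W_a$. It is smooth because it equals $z(t)$ on $(1/5,4/5)$, while $z$ is constant on each of $(-\infty,2/5)$ and $(3/5,\infty)$. ∎

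Let $C\subset\mathbb R$ be the middle-thirds Cantor set with its coin-tossing measure $\lambda$. Let $f:C\to A$ be a function that is not $\lambda$-measurable. Define
$$X_f=\{(s,x,y):s\in C,\ (x,y)\in W_{f(s)}\}\subset\mathbb R^3.$$

Suppose also that $\Delta\subset C\times A\times\mathbb R$ satisfies:

- **(D1)** $(s,f(s),v)\in\Delta$ for all $s\in C$ and $v\in\mathbb R$;
- **(D2)** if $(s,a,v)\in\Delta$ for all $v\in[0,1]$, then $a=f(s)$.

Define
$$X_\Delta=\{(s,x,y,v):s\in C,\ x\ne0\}\cup\{(s,0,y_a,v):(s,a,v)\in\Delta\}\subset\mathbb R^4.$$

**Proposition 7.** For $X=X_f$ and for $X=X_\Delta$, the object $PX$ is not presented. The mixture map $\widehat P\widehat PX\to\widehat PX$ fails to preserve curves in the first case, and two-parameter families in the second.

*Proof.* We treat $X_\Delta$ first. By Lemma 4 we may identify measures with their Borel laws. Choose a Borel map $\sigma:\Omega\to C$ with law $\lambda$, and put
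$$N(t,v,\omega)=\delta_{\sigma(\omega)}\otimes\mu_t\otimes\delta_v.$$

Condition (S1) holds by (D1) and Lemma 6(3), using the door $f(\sigma(\omega))$.

For (S2), take one Borel sampler of $(\mu_t)$ and replace its value by $(1,0)$ whenever it lies on the wall. By Lemma 6(1), its laws do not change. This gives a jointly Borel, $X$-valued representation of $N$. After any measurable substitution it is a random variable of $X$, as required.

Thus $N$ is a plot of $\widehat{PX}$. Consequently $(t,v)\mapsto N(t,v,\cdot)_*U$ is a family in $\widehat P\widehat PX$. Its mixture is
$$(t,v)\mapsto\lambda\otimes\mu_t\otimes\delta_v.\tag{9}$$
If $PX$ were presented, (9) would be a family in $PX$ by (2). Both claims therefore follow once we show that (9) has no sampler in $X$.

*The paths of a sampler.* Suppose it has one. Along each sample path $\gamma:\mathbb R^2\to X$, the first coordinate is a constant $s_\gamma$, because $C$ is totally disconnected. Write $x(t,v)$ and $y(t,v)$ for the next two coordinates.

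By considering rational parameters and using continuity, almost every path has fourth coordinate identically $v$ and satisfies
$$|x(0,v)|\ge1,\qquad|x(1,v)|\ge1\qquad\text{for all }v.$$
By Lusin's theorem, there is a σ-compact set $H\subset C^\infty(\mathbb R^2,\mathbb R^4)$ of probability one consisting of sample paths with these properties. The relatively open subset
$$H^+=\{\gamma\in H:x(0,0)<0<x(1,0)\}$$
is σ-compact. So is $B=\{s_\gamma:\gamma\in H^+\}$.

By (9) and Lemma 6(2),
$$\begin{aligned}\tfrac17\lambda(C\setminus B)&=\Pr\big(s_\gamma\notin B,\ x(1,0)>0\big)-\Pr\big(s_\gamma\notin B,\ x(0,0)>0\big)\\&\le\Pr\big(s_\gamma\notin B,\ \gamma\in H^+\big)=0.\end{aligned}$$
Hence $\lambda(B)=1$.

*Each crossing path identifies the door.* Let $\gamma\in H^+$. Then $x(0,v)<0<x(1,v)$ for all $v$.

Browder's theorem [Br] says that for a continuous family of self-maps of $[0,1]$, indexed by $v\in[0,1]$, the set of pairs $(t,v)$ with $t$ fixed contains a connected set meeting every level $v$. Apply it to
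$$t\mapsto\min\{1,\max\{0,\,t-x(t,v)\}\}.$$
The fixed points are exactly the zeros of $x$. On the resulting connected set, $y$ takes values in the Cantor set $\{y_a:a\in A\}$, so it is constant.

It follows that every $\gamma\in H^+$ occurs in
$$J=\big\{(\gamma,a)\in H^+\times A:\ \forall v\in[0,1]\ \exists t\in[0,1],\ x(t,v)=0,\ y(t,v)=y_a\big\}.$$
By (D2), every $(\gamma,a)\in J$ has $a=f(s_\gamma)$.

Compactness of $[0,1]$ shows that $J$ is closed in $H^+\times A$. So $J$ is σ-compact. Its image under $(\gamma,a)\mapsto(s_\gamma,a)$ is exactly the graph of $f|_B$. A function with σ-compact graph is Borel. Since $\lambda(B)=1$, this makes $f$ $\lambda$-measurable, a contradiction.

For $X_f$, delete the parameter and coordinate $v$ throughout. The intermediate value theorem replaces Browder's theorem, and the definition of $X_f$ forces every crossing to occur at height $y_{f(s_\gamma)}$. ∎

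Non-measurable functions $f$ exist in ZFC, so this proves **Theorem 3(b)**.

### Proof of Theorem 3(c)

Under Martin's axiom and the negation of the continuum hypothesis, every $\boldsymbol\Sigma^1_2$ set is universally measurable [MS]. Proposition 5 then shows that $PX$ is presented for every σ-compact $X\subset\mathbb R^4$.

Now assume $V=L$. By Gödel's theorem there is a $\boldsymbol\Delta^1_2$ set $Z\subset C$ that is not $\lambda$-measurable [J, Ch. 25]. Write $C\setminus Z$ and $Z$ as the projections of coanalytic sets
$$Q_0\subset C\times\{a:a_1=0\},\qquad Q_1\subset C\times\{a:a_1=1\}.$$
This is possible because Baire space embeds as a $G_\delta$ in each half of $A$.

Apply Kondô's theorem to $Q_0\cup Q_1$. It gives a function $f:C\to A$ with coanalytic graph. The first bit of $f$ is the indicator of $Z$, so $f$ is not $\lambda$-measurable.

The complement of the graph of $f$ is analytic. It is therefore the projection of a $G_\delta$ set $O\subset C\times A\times[0,1]$. Put
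$$\Delta=(C\times A\times\mathbb R)\setminus O.$$
This set is σ-compact and satisfies (D1) and (D2). Hence $X_\Delta$ is σ-compact, and $PX_\Delta$ is not presented by Proposition 7.

Both sets of additional axioms are consistent relative to ZFC [J]. ∎
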